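\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\xcplx}{\mathbf{X}_{\Gamma_A,\Gamma_B}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Hyperbolicity of coupled link cube complexes]
{A short proof of the hyperbolicity criterion for coupled link cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

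\begin{document}

\begin{abstract}
Kropholler and Vigolo proved that pairwise $5$-large flag complexes give rise
to coupled link cube complexes with hyperbolic fundamental groups. We give a
short proof based on a single homotopy, which removes one colour from an edge
path. The proof verifies Gromov's four-point condition directly, and it yields
the best possible constant for each number of colours.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cube complexes make it possible to read geometric properties of a group from a
finite amount of combinatorial data. The model result is due to Gromov and
Moussong \cite{Gro,Mou}: a right angled Coxeter group is hyperbolic exactly when
its defining flag complex has no \emph{flat square}, that is, no $4$-cycle
without diagonals.

Kropholler and Vigolo \cite{KV} associate with two finite $n$-coloured flag
complexes $\Gamma_A$ and $\Gamma_B$ a \emph{coupled link cube complex} $\xcplx$
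(see Section~\ref{sec:clcc}). Their hyperbolicity criterion allows flat squares
in both complexes, provided that their colours do not match.

\begin{de}[\cite{KV}]\label{de:pairwise}
Call a pair of colours \emph{flat} in a coloured complex if it appears on the
two ends of an edge of some flat square. The complexes $\Gamma_A$ and $\Gamma_B$
are \emph{pairwise $5$-large} if every flat square in either of them has an edge
whose pair of colours is not flat in the other.
\end{de}

The purpose of this note is to give a simpler proof of that criterion,
\cite[Theorem~D]{KV}. We obtain it in the following quantitative form, where $d$
is the distance in the $1$-skeleton.

\begin{alphthm}\label{thm:main}
Let $\Gamma_A$ and $\Gamma_B$ be finite, pairwise $5$-large, $n$-coloured flag
complexes, and let $X$ be a connected component of $\xcplx$. Then $\pi_1(X)$ is
hyperbolic. More precisely, any four vertices $x,y,z,w$ of the universal cover
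$\tX$ satisfy
\begin{equation}\label{eq:four}
 d(x,w)+d(y,z)\leq\max\bigl\{d(x,y)+d(z,w),\ d(x,z)+d(y,w)\bigr\}+2\delta
 \tag{$\bigstar$}
\end{equation}
with $\delta=2(n-1)$.
\end{alphthm}

The proof in \cite{KV} starts from Genevois' characterisation of hyperbolicity
by grids of hyperplanes \cite{GenCone}. It refines a large grid to a maximal
one, uses the Helly property to find a vertex in each cell of the grid, and
analyses intersections of carriers to find a flat square in the link of each
such vertex. These squares come in three types, and the contradiction is
obtained by following the types from cell to cell.

None of these steps is needed here. The \emph{support} of an edge path is the
set of vertices of $\Gamma_A\ast\Gamma_B$ that label its edges. If one vertex of
the support is adjacent to all the others, we can slide the path so that the
colour of this vertex disappears, while each endpoint moves by at most one edge.
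As there are only $n$ colours, a long geodesic slides to a non-constant path for
which this is no longer possible. A failure of \eqref{eq:four} provides two long
geodesics whose supports span a join. After sliding both, we see the forbidden
flat squares directly in $\Gamma_A$ and $\Gamma_B$. Apart from the definition of
hyperbolicity, the argument uses only the basic properties of hyperplanes and
medians listed in Fact~\ref{fact:cubes}.

\begin{rmk}
The passage from four points to two crossing families of hyperplanes is a known
idea, see \cite{CDEHV,Hag} and \cite[Sections 2 and 3]{GenSurvey}; we include
the few lines of proof. Kropholler, Llosa Isenrich and Soroko \cite{KLS} used
median geometry to find the optimal four-point constant of a cube complex of
Brady. The labelling of hyperplanes comes from \cite{KV}, and Genevois
\cite{GenSpecial} uses such labellings to study products in special cube
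complexes. Our slide is an analogue of the folds of graph homomorphism complexes
\cite{BK,Koz}. What is new, to our knowledge, is its use in place of the grid
argument, together with the resulting constant.
\end{rmk}

\subsection{Organisation of the paper}
Section~\ref{sec:prelims} states the standard facts that we use. In
Section~\ref{sec:clcc} we describe $\xcplx$ and show how to remove a colour from
a path. Section~\ref{sec:hyp} contains the proof of Theorem~\ref{thm:main} and
an example showing that its constant is optimal.

\section{Notation and preliminaries}\label{sec:prelims}

We identify a simplex with its set of vertices. A simplicial complex is
\emph{flag} if all its cliques are simplices. Joins of flag complexes are flag,
and so are links of simplices in flag complexes. For $n\geq1$, an
\emph{$n$-colouring} assigns to each vertex a colour in $\{1,\dots,n\}$ so that
adjacent vertices have different colours. Some colours may be unused. Paths in
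cube complexes are finite edge paths, and geodesics are taken in the
$1$-skeleton.

Let $X$ be a finite connected cube complex whose vertex links are flag. Its
universal cover $\tX$ is a CAT(0) cube complex \cite[Theorem II.5.20]{BH}. A
\emph{hyperplane} of $\tX$ is a class of edges under the equivalence relation
generated by being opposite sides of a square. Two hyperplanes \emph{cross} if
they contain adjacent sides of a square.

\begin{fact}[\cite{Sag95,Che}; see also \cite{Sag14}]\label{fact:cubes}
The following hold in $\tX$.
\begin{enumerate}
 \item Each hyperplane divides the vertices into two sides. A geodesic contains
 one edge of each hyperplane separating its endpoints, and no other edges.
 \item If each side of one hyperplane meets each side of another, then the two
 hyperplanes cross.
 \item Any three vertices $x,y,z$ have a \emph{median} $m(x,y,z)$: a vertex
 which, for every hyperplane, lies on the side containing the majority of
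 $x,y,z$.
\end{enumerate}
\end{fact}

Inequality \eqref{eq:four} is Gromov's definition of $\delta$-hyperbolicity. If
it holds for the vertices of $\tX$, then it holds on the whole $1$-skeleton with
$\delta+2$ in place of $\delta$. The group $\pi_1(X)$ acts properly and
cocompactly on this graph, and is then hyperbolic \cite[Chapter III.H.1 and
Proposition I.8.19]{BH}.

\section{Coupled link cube complexes}\label{sec:clcc}

\subsection{The construction}
Let $\Gamma_A$ and $\Gamma_B$ be finite $n$-coloured flag complexes, and let
$A_i$ and $B_i$ be their sets of vertices of colour $i$. It is convenient to
work in the flag complex
\[
 \Gamma=\Gamma_A\ast\Gamma_B.
\]
If a simplex $\sigma$ of $\Gamma$ contains vertices of every colour, then its
part $\sigma_i$ of colour $i$ is a vertex or an edge of the complete bipartite
graph $A_i\ast B_i$. Thus $\sigma$ determines a cube
\[
 Q(\sigma)=\sigma_1\times\dots\times\sigma_n
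 \subseteq(A_1\ast B_1)\times\dots\times(A_n\ast B_n).
\]

\begin{de}[\cite{KV}]
The \emph{coupled link cube complex} $\xcplx$ is the union of the cubes
$Q(\sigma)$.
\end{de}

In \cite{KV} the cube $Q(\sigma)$ is written $Q(\mathfrak a,\mathfrak b)$, where
$\mathfrak a=\sigma\cap\Gamma_A$ and $\mathfrak b=\sigma\cap\Gamma_B$.

A vertex of $\xcplx$ is a tuple $x=(x_1,\dots,x_n)$ whose \emph{coordinates}
$x_i\in A_i\sqcup B_i$ form a simplex of $\Gamma$. The cubes containing $x$
correspond to the simplices containing $\{x_1,\dots,x_n\}$. Hence the link of
$x$ is the link of this simplex in $\Gamma$, which is flag. From now on we fix a
component $X$ of $\xcplx$, to which Section~\ref{sec:prelims} therefore applies.

\subsection{Hyperplanes}
An edge of $X$ changes a single coordinate between some $a\in A_i$ and some
$b\in B_i$. We say that it has \emph{colour} $i$ and \emph{label} $\{a,b\}$.
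Edges of $\tX$ inherit colours and labels from $X$. So do hyperplanes, because
opposite sides of a square have the same label. Adjacent sides of a square
$Q(\sigma)$ have different colours, and their labels lie in the simplex
$\sigma$. Therefore
\begin{equation}\label{eq:cross}
 \parbox{0.8\textwidth}{crossing hyperplanes have different colours, and the
 union of their labels is a simplex of $\Gamma$.}
\end{equation}

\subsection{Removing a colour}
The \emph{support} $S(\gamma)$ of a path $\gamma$ in $X$ is the union of the
labels of its edges. We write $\norm\gamma$ for the least length of a path
homotopic to $\gamma$ relative to its endpoints. This is the distance between
the endpoints of a lift of $\gamma$ to $\tX$. A \emph{cone vertex} of a set $S$
of vertices of $\Gamma$ is an element of $S$ adjacent to all the other elements
of $S$.

\begin{lem}\label{lem:slide}
Suppose that $S(\gamma)$ has a cone vertex $s$, of colour $i$. Then there is a
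path $\gamma'$ in $X$ with
\[
 S(\gamma')=S(\gamma)\smallsetminus(A_i\cup B_i)
 \qquad\text{and}\qquad
 \norm{\gamma'}\geq\norm\gamma-2.
\]
\end{lem}

\begin{proof}
Every coordinate $t$ of a vertex of $\gamma$ is equal or adjacent to $s$. If
$t\in S(\gamma)$, this is the hypothesis. Otherwise no edge of $\gamma$ changes
$t$, so $t$ is a coordinate of every vertex of $\gamma$, and one of these
vertices also has $s$ as a coordinate.

For a vertex $x$ of $\gamma$, let $x'$ be obtained by replacing its $i$-th
coordinate with $s$. Let $[x,y]=Q(\sigma)$ be an edge of $\gamma$. Since
$\Gamma$ is flag, the previous paragraph shows that $\sigma\cup\{s\}$ is a
simplex. The cube $Q(\sigma\cup\{s\})$ contains $x,x',y',y$, and consecutive
terms of this list differ in at most one coordinate. Ignoring repetitions, the
list is thus a path in this cube, and so it is homotopic to $[x,y]$.

It follows that the vertices $x'$ trace out a path $\gamma'$ in $X$, and that
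$\gamma$ is homotopic to $\gamma'$ extended by at most one edge at each end.
This gives the inequality. If $[x,y]$ has colour $i$ then $x'=y'$, and otherwise
$[x',y']$ has the same label as $[x,y]$. This gives the support.
\end{proof}

\begin{cor}\label{cor:core}
If the edges of $\gamma$ have at most $k$ colours and $\norm\gamma>2k$, then
$S(\gamma)$ contains a non-empty union of labels that has no cone vertex.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:slide} until the support has no cone vertex. This takes at
most $k$ steps, so the final path $\gamma^*$ has
$\norm{\gamma^*}\geq\norm\gamma-2k>0$. Its support is therefore non-empty.
\end{proof}

\section{The hyperbolicity criterion}\label{sec:hyp}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $x,y,z,w$ violate \eqref{eq:four} with $\delta=2(n-1)$. Let $\CH$
be the set of hyperplanes separating $\{x,y\}$ from $\{z,w\}$, and $\CV$ the set
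of those separating $\{x,z\}$ from $\{y,w\}$. By Fact~\ref{fact:cubes}(1),
distances count separating hyperplanes. In the expression
\[
 d(x,w)+d(y,z)-d(x,y)-d(z,w),
\]
a hyperplane contributes $2$ if it lies in $\CH$, contributes $-2$ if it
separates $\{x,w\}$ from $\{y,z\}$, and contributes $0$ otherwise. Hence
$|\CH|>2(n-1)$. Exchanging $y$ and $z$ gives $|\CV|>2(n-1)$.

Put $p=m(x,y,z)$. A hyperplane separates $p$ from $m(p,z,w)$ exactly when it
separates $p$ from both $z$ and $w$. It separates $p$ from $z$ exactly when it
separates both $x$ and $y$ from $z$. So the hyperplanes separating $p$ from
$m(p,z,w)$ are precisely those of $\CH$. Projecting a geodesic between these two
vertices to $X$, we obtain a path $\gamma$ with $\norm\gamma=|\CH|$ whose labels
are those of $\CH$. In the same way, $\CV$ gives a path $\eta$ with
$\norm\eta=|\CV|$.

By Fact~\ref{fact:cubes}(2), each hyperplane of $\CH$ crosses each hyperplane of
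$\CV$. By \eqref{eq:cross}, the paths $\gamma$ and $\eta$ have no colour in
common, and every vertex of $S(\gamma)$ is adjacent to every vertex of
$S(\eta)$. Neither path is constant, so each has at most $n-1$ colours.
Corollary~\ref{cor:core} now provides non-empty unions of labels
$S\subseteq S(\gamma)$ and $T\subseteq S(\eta)$ without cone vertices.

Let $s\in S$ and $t\in T$ lie in the same factor of
$\Gamma=\Gamma_A\ast\Gamma_B$. Choose $s'\in S\smallsetminus\{s\}$ not adjacent
to $s$, and $t'\in T\smallsetminus\{t\}$ not adjacent to $t$. Non-adjacent
vertices of a join lie in the same factor, so $(s,t,s',t')$ is a flat square in
that factor.

Since $S$ and $T$ are unions of labels, each of them contains, in each of its
colours, both a vertex of $\Gamma_A$ and a vertex of $\Gamma_B$. Taking $s,t$ in
$\Gamma_A$, we find a flat square of $\Gamma_A$ each of whose edges joins $S$ to
$T$. Taking $s,t$ in $\Gamma_B$, we find that every pair formed by a colour of
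$S$ and a colour of $T$ is flat in $\Gamma_B$. This contradicts
Definition~\ref{de:pairwise}. Thus \eqref{eq:four} holds, and $\pi_1(X)$ is
hyperbolic.
\end{proof}

\subsection{An extremal example}
The constant in Theorem~\ref{thm:main} cannot be lowered for any $n$.

\begin{exmp}
Let $\Gamma_A=A_1\ast\dots\ast A_n$ and $\Gamma_B=B_1\ast\dots\ast B_n$, where
$B_1,\dots,B_{n-1}$ have one element each and all the other sets have two. There
is no flat square in $\Gamma_B$, so the two complexes are pairwise $5$-large.
Here $\xcplx$ is the product of $[0,2]^{n-1}$ with a $4$-cycle, and its
universal cover is $[0,2]^{n-1}\times\mathbb R$. Let $u$ and $v$ be opposite
corners of $[0,2]^{n-1}$, which are at distance $\delta=2(n-1)$. For
\[
 x=(u,0),\qquad y=(u,\delta),\qquad z=(v,0),\qquad w=(v,\delta),
\]
both sides of \eqref{eq:four} equal $4\delta$.
\end{exmp}

\end{document}
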